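\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\DT}{\textit{DT}}
\newcommand{\VD}{\textit{VD}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Delaunay Triangulations with Predictions, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a set $P$ of $n$ points in the plane comes with a triangulation $G$ in which
an unknown number $D$ of edges are not Delaunay. Cabello, Chan, and Giannopoulos (ITCS 2026)
proved that the Delaunay triangulation of $P$ can be recovered from $G$ in optimal
$O(n+D\log n)$ expected time. Their proof combines walks along a spanning tree, nested
weighted samples, the exponential decay lemma, and planar separators. We give a short proof
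of the same theorem that needs none of these. The algorithm is a graph search through the
wrong triangles of $G$, supported by plain lists kept at the Voronoi vertices of one uniform
sample.
\end{abstract}

\section{Introduction}

\subsection{Delaunay triangulations with predictions}

An \emph{algorithm with predictions} receives a guess of the answer together with its input.
It must be correct whatever the guess, and it should be fast when the guess is good.
Cabello, Chan, and Giannopoulos~\cite{CCG26} studied such algorithms for the Delaunay
triangulation $\DT(P)$ of a set $P$ of $n$ points in the plane. The guess is a triangulation
$G$ of $P$, and its error is the number $D$ of edges of $G$ that do not belong to $\DT(P)$.
Their main theorem says that $O(n+D\log n)$ expected time suffices, and they observe that a
reduction from sorting gives a matching lower bound.

Their proof has two stages. The first extends an algorithm of Devillers~\cite{Devillers92}.
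It draws nested samples, weighted by the degrees in a spanning tree of $G$, finds all conflict
lists by walking along this tree, and passes from one sample to the next by gluing lower
envelopes in $\mathbb R^3$. This alone loses a factor of $\log^* n$. The second stage removes
the factor. It disposes of cells with long conflict lists by the exponential decay lemma,
groups the cells by planar separators, and compares the region of $\DT(P)$ belonging to each
group with $G$.

\subsection{Our contribution}

We prove the same statement \cite[Theorem~4.1]{CCG26} directly; see Theorem~\ref{thm:main}.
As in the original, the algorithm is always correct, is not told $D$, and meets the expected
time bound on every input. The proof consists of three short lemmas and a four-step algorithm.
It assumes only textbook facts about Delaunay triangulations and static point location, which
are listed at the start of Section~\ref{sec:main}. The other results of~\cite{CCG26}, on
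deterministic algorithms and on other models of error, are not treated here.

\subsection{Related work}

The closest earlier algorithm is not the optimal one, but a deterministic
$O(n+D\log^4 n)$ algorithm of Cabello and Giannopoulos~\cite{CG24}, which also appears in
\cite[Appendix~A]{CCG26}. It grows a region of wrong triangles until no triangle next to the
region has a vertex of the region in its circumdisk. We take this outline from them. Our
Lemma~\ref{lem:stop} is a variant of their Lemma~A.1, and we reprove it by the same flipping
argument. Their extra logarithmic factors come from detecting the violations with two dynamic
3D convex hull structures.

The sampling tools are also known. Covering an empty disk by a few Delaunay disks of a sample
(Lemma~\ref{lem:cover}) goes back to Clarkson~\cite{Clarkson88}; see Korman et
al.~\cite{Korman} for a similar setup with auxiliary enclosing points.
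Lemma~\ref{lem:sample} is an elementary case of the bounds of Clarkson and Shor~\cite{CS89},
and we prove it by backwards analysis~\cite{Seidel93}. Chan~\cite{Chan00} answered range
queries by scanning the conflict list of a single cell of a sample. Finally, matching two
streams of objects through shared buckets is known in databases as a symmetric hash
join~\cite{WA91}.

\subsection{Our techniques}

What is new is the observation that region growing needs no dynamic geometric structure. We
fix the Voronoi diagram of about $n/\log n$ random points and use its vertices as buckets.
When the search meets a point, the point enters the bucket of every Delaunay disk of the sample
that contains it. When the search meets a triangle, the triangle enters two buckets, whose
disks cover its circumdisk unless a sample point already shows it to be wrong. Points and
triangles are compared when they share a bucket.

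The full conflict lists of the sample, whose construction is the purpose of the spanning tree
in~\cite{CCG26}, occur only in the analysis: the algorithm locates just the $O(D)$ objects
that it meets. The order in which it meets them depends on the sample. This does no harm,
because they all come from a set of size $O(D)$ that is determined by the input.

\subsection{An open question}

Can $O(n+D\log n)$ time be achieved deterministically? The deterministic bound
in~\cite{CCG26} is $O(n+D\log^3 n)$. Our algorithm uses randomness only to choose its buckets.

\section{A simple randomized $O(n+D\log n)$ algorithm}\label{sec:main}

We work in the real RAM, with $G$ stored so that the vertices and neighbors of a triangle are
available in constant time. Two triangles are \DEF{neighbors} if they share an edge. As
in~\cite{CCG26}, the points are in general position: no three are collinear and no four are
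cocircular. We may assume $n\ge4$.

Write $B(t)$ for the open circumdisk of a triangle $t$. A triangle $t$ of $G$ is \DEF{wrong}
if it is not in $\DT(P)$, that is, if $B(t)$ contains a point of $P$. A triangle of $G$ with
three Delaunay edges is in $\DT(P)$, since it has no point of $P$ in its interior. Hence
\emph{there are at most $2D$ wrong triangles}. The edge between two neighbors $t,t'$ is
\DEF{illegal} if the third vertex of $t'$ lies in $B(t)$. This condition is symmetric in $t$
and $t'$, so both triangles at an illegal edge of $G$ are wrong.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Every triangulation of $P$ can be turned into $\DT(P)$ by a sequence of flips of
illegal edges~\cite{Lawson77}, \cite[Chapter~9]{BCKO}.
\item[(F2)] Let $S\cup\{q\}$ be in general position, with $q\notin S$ inside the convex hull
of $S$. The triangles $t$ of $\DT(S)$ with $q\in B(t)$ form a connected set in the dual graph,
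and their number is two less than the degree of $q$ in
$\DT(S\cup\{q\})$~\cite{Bowyer81,Watson81}.
\item[(F3)] The Delaunay triangulation and Voronoi diagram of $m$ points can be computed in
$O(m\log m)$ time~\cite{BCKO}. A planar straight-line subdivision of size $m$ can be
preprocessed in $O(m\log m)$ time for $O(\log m)$-time point location~\cite{Kirkpatrick83}.
\end{enumerate}

The first lemma tells us when a search for the wrong triangles may stop.

\begin{lemma}\label{lem:stop}
Let $W$ be a set of triangles of $G$ that includes both triangles at every illegal edge, and
let $Q$ be the set of their vertices. Suppose that $B(t)\cap Q=\emptyset$ for every triangle
$t\notin W$ of $G$ with a neighbor in $W$. Then $W$ includes all wrong triangles.
\end{lemma}
\begin{proof}
Flip $G$ into $\DT(P)$ as in (F1). We show that no triangle of $G$ outside $W$ is ever
destroyed. Otherwise, consider the first flip that destroys such a triangle $t$. Let $e$ be
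the flipped edge, and let $t'$ be the triangle across $e$ just before the flip. At that moment
all triangles of $G$ outside $W$ are still present. The remaining triangles therefore tile the
union of $W$ and have their vertices in $Q$.

If the neighbor of $t$ across $e$ in $G$ is outside $W$, then it equals $t'$. So $e$ is illegal
in $G$, contradicting $t\notin W$. If that neighbor is in $W$, then $t'$ overlaps it and so is
one of the remaining triangles. The third vertex of $t'$ then lies in $B(t)\cap Q$,
contradicting the hypothesis.
\end{proof}

Next we define the buckets. Let $X$ consist of $P$ and the circumcenters of the triangles of
$G$, and let $\rho$ be the largest distance from the origin to a point of $X$. To avoid
unbounded cells, fix three \DEF{guards} at distance more than $3\rho$ from the origin whose
triangle has $X$ in its interior, perturbed symbolically so that $P$ and the guards are in
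general position. This takes $O(n)$ time. Each $x\in X$ is strictly closer to every point of
$P$ than to any guard.

For a nonempty $R\subseteq P$, let $R^+$ be $R$ together with the guards, and let $\VD(R^+)$
be its Voronoi diagram. For a vertex $v$ of $\VD(R^+)$, let $B_v$ be the open circumdisk of
the dual Delaunay triangle, and let $P_v=P\cap B_v$ be its \DEF{conflict list}. Note that
$P_v\subseteq P\setminus R$. The cell of each $s\in R$ is bounded. We cut it into triangles
$suv$, one for each edge $uv$ of the cell, and call these the \DEF{sectors} of $R$. Each
$x\in X$ lies in the interior of the union of the sectors. Let $\sigma_R(x)$ be the sector
containing $x$; if there are several, take the one whose interior contains
$x+(\varepsilon,\varepsilon^2)$ for all sufficiently small $\varepsilon>0$.

\begin{lemma}\label{lem:cover}
If $x$ lies in the sector $suv$ and $\|x-q\|<\|x-s\|$, then $q\in B_u\cup B_v$.
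\end{lemma}
\begin{proof}
The points strictly closer to $q$ than to $s$ form a halfplane. It contains $x$, so it contains
a corner of the sector, and this corner is not $s$. Thus $u$ or $v$ is strictly closer to $q$
than to $s$. Since $B_u$ and $B_v$ are centered at $u$ and $v$ and have $s$ on their
boundaries, one of them contains $q$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $R$ be a uniformly random subset of $P$ of size $r$, where $1\le r<n$. Then
\begin{enumerate}
\item[(a)] $\EE\bigl[\sum_v |P_v|\bigr]\le 9n$, where $v$ ranges over the vertices of
$\VD(R^+)$;
\item[(b)] for each fixed $x\in X$, we have $\EE\bigl[|P_u\cup P_v|\bigr]\le 4n/r$, where
$suv=\sigma_R(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $q$ uniformly from $P\setminus R$ and put $S=R\cup\{q\}$. Conditioned on $S$, the point
$q$ is uniform among the $r+1$ points of $S$.

(a) The number of vertices $v$ with $q\in P_v$ has expectation $\EE[\sum_v|P_v|]/(n-r)$. By
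(F2), this number is at most the degree of $q$ in $\DT(S^+)$. That graph is planar with $r+4$
vertices, so its degrees sum to at most $6r+12$. The expected degree of $q$ is therefore at
most $(6r+12)/(r+1)\le 9$.

(b) The two Voronoi vertices of $\sigma_S(x)$ are dual to two neighboring triangles of
$\DT(S^+)$. These triangles have four vertices in all, including the site of the sector.
Suppose that $q$ is none of the four. Then both triangles belong to $\DT(R^+)$, so
$\sigma_S(x)$ is also a sector of $R$ and hence equals $\sigma_R(x)=suv$. Moreover
$q\notin B_u\cup B_v$, because the two triangles are Delaunay for $S^+$. It follows that
\[
\frac{\EE\bigl[|P_u\cup P_v|\bigr]}{n-r}\ =\ \Pr[\,q\in P_u\cup P_v\,]\ \le\ \frac{4}{r+1}.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a triangulation of a set $P$ of $n$ points in the plane, and let $D$ be the number
of edges of $G$ that do not belong to $\DT(P)$. Given $G$, but not $D$, one can compute
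$\DT(P)$ in $O(n+D\log n)$ expected time.
\end{theorem}
\begin{proof}
The algorithm \DEF{marks} triangles of $G$. A triangle joins a queue when it is first marked.
To \DEF{test} a point $q$ against a triangle $t$ means to mark $t$ if $q\in B(t)$. The sample
size $r$ will be fixed at the end.

\begin{enumerate}
\item Draw a uniformly random subset $R\subset P$ of size $r$. Compute $\VD(R^+)$ and a point
location structure for the sectors. Give each Voronoi vertex a list of points and a list of
triangles, both empty.

\item Mark both triangles at every illegal edge of $G$.

\item While the queue is nonempty, remove a triangle from it and \DEF{file} each of its
vertices and each of its neighbors, skipping those that have been filed before.
\begin{itemize}
\item To file a point $q$, find all Voronoi vertices $w$ with $q\in B_w$. For each of them, add
$q$ to the point list of $w$, and test $q$ against every triangle listed at $w$.
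\item To file a triangle $t$ with circumcenter $x$, find $\sigma_R(x)=suv$ and test $s$ against
$t$. For each $w\in\{u,v\}$, add $t$ to the triangle list of $w$, and test every point listed
at $w$ against $t$.
\end{itemize}

\item Let $W$ be the set of marked triangles, $U$ their union, and $Q$ the set of their
vertices. If $W$ is empty, return $G$. Otherwise compute $\DT(Q)$, and return $G$ with $W$
replaced by the triangles of $\DT(Q)$ that lie in $U$.
\end{enumerate}

\emph{Correctness.}
Only wrong triangles are ever marked. To see that all of them are, we check the hypothesis of
Lemma~\ref{lem:stop}. Step~2 takes care of the illegal edges. Let $t\notin W$ have a neighbor
in $W$. Then $t$ was filed, say with circumcenter $x$ and sector $suv$, and $s\notin B(t)$
because $t$ is unmarked. Suppose that some $q\in Q$ lies in $B(t)$. Then $\|x-q\|<\|x-s\|$, so
Lemma~\ref{lem:cover} gives $q\in B_w$ for some $w\in\{u,v\}$. Since $q$ was filed too, both
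$q$ and $t$ are listed at $w$. When the later of the two arrived, $q$ was tested against $t$
and $t$ was marked, a contradiction.

Thus $W$ is exactly the set of wrong triangles. The triangles of $\DT(P)$ missing from $G$
therefore tile $U$. They have their vertices in $Q$ and have empty circumdisks, so they belong
to $\DT(Q)$. Hence they are precisely the triangles inserted in step~4.

\medskip
\emph{Running time.}
Steps~1 and~2 take $O(n+r\log r)$ time.

Since $|W|\le2D$, step~3 files at most $6D$ points and $6D$ triangles. For a point $q$, the
vertices $w$ with $q\in B_w$ are found as follows. If $q\in R$, there are none. Otherwise, by
Lemma~\ref{lem:cover} with $x=q$, one of them is a corner of $\sigma_R(q)$. By (F2), a graph
search in $\VD(R^+)$ from that corner finds the rest, in constant time each, since Voronoi
vertices have degree three. So each filed object needs at most one point location, for a total
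of $O(D\log n)$ time. The graph searches take $O(\sum_w|P_w|)$ time in all, which is $O(n)$ in
expectation by Lemma~\ref{lem:sample}(a).

It remains to count the tests made from the lists. A point and a triangle are tested once at
each vertex where both are listed, and the point list of $w$ is always a subset of $P_w$. So,
in whatever order the objects are filed, a triangle whose circumcenter has sector $suv$ takes
part in at most $2|P_u\cup P_v|$ of these tests. Every filed triangle belongs to the set $N$ of
neighbors of wrong triangles. This set has size at most $6D$ and \emph{does not depend on $R$}.
We may therefore apply Lemma~\ref{lem:sample}(b) to the circumcenter of each triangle in $N$
and add up: the expected number of tests is $O(Dn/r)$.

In step~4 we have $|Q|\le6D$, so computing $\DT(Q)$ takes $O(D\log n)$ time. The boundary edges
of $U$ are edges of both $G$ and $\DT(Q)$, and we match their two copies by sorting the $O(D)$
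edges of $W$ and of $\DT(Q)$ by their endpoints. A search in the dual graph of $\DT(Q)$ that
starts on the inner side of every boundary edge, and never crosses one, collects the triangles
in $U$. We attach them to the rest of $G$ along the matched edges. The whole step takes
$O(D\log n)$ time.

Altogether, the expected time is $O(n+r\log r+D\log n+Dn/r)$. With $r=\lceil n/\log_2 n\rceil$,
this is $O(n+D\log n)$.
\end{proof}

\end{document}
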